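\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amscd,amsthm,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Br}{{\mathcal B}}
\newcommand{\Lk}{{\mathcal L}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Pure braids as string links in arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphing maps the $k$-fold loop space of a configuration space of a manifold $M$ to the space of $k$-dimensional string links in $M\times I^k$. For $M=\R^n$, Komendarczyk, Koytcheff and Voli\'c proved injectivity on part of the homotopy groups and conjectured rational injectivity, and Gauniyal and Turchin constructed a homotopy retraction. We determine how far these statements extend to arbitrary manifolds of dimension $n\geq 3$. The kernel on each homotopy group is always finite. A homotopy retraction exists for every $M$ if and only if $k=1$, and for every $k$ if the universal cover of $M$ is noncompact. The kernel vanishes below degree $2n-2$, with one possible exception when $n$ is a power of $2$. It is nonzero in degree $2n-2$ for $M=\CP^3,\CP^5,\dots$ and $k=2$. For every prime $p$, some braid of order $p$ is trivial as a string link.
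\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:Intro}

We compare two spaces attached to a connected smooth manifold $M$ without boundary, of dimension $n\geq 3$. Let $m,k\geq 1$ and $I=[-1,1]$. The space of $k$-dimensional pure braids on $m$ strands and the corresponding space of string links are
\[
\Br_m(M)=\Omega^k\Conf(m,M),\qquad \Lk_m(M)=\Emb_\partial\Bigl(\coprod_m I^k,\ M\times I^k\Bigr).
\]
They are related by the \emph{graphing map}
\[
G\colon \Br_m(M)\longrightarrow \Lk_m(M),\qquad G(f)_j(t)=(f_j(t),t).
\]
For $i\geq k$ we write $G_i\colon \pi_i\Conf(m,M)\to\pi_{i-k}\Lk_m(M)$ for the induced homomorphism.

This map has been studied for $M=\R^n$, where it generalizes Artin's inclusion of pure braids into classical string links. Komendarczyk, Koytcheff and Voli\'c showed that it is injective on real homology when $k=1$ \cite[Corollary 5.21]{KKV1}. For all $k$, they proved that it is injective on the span of the Whitehead products of distinct generators \cite[Theorem 1.9]{KKV2}, and they conjectured that it is injective on rational homotopy and homology \cite[Conjecture 5.7]{KKV2}. Koytcheff \cite[Theorem A]{Koy} obtained split injectivity for two strands. Gauniyal and Turchin \cite[Theorem A.1]{GT} then settled the conjecture by giving $G$ a left homotopy inverse, for all $m$ and $k$.

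Their proof depends on the fact that a strand can always be added near infinity. In a closed manifold this is impossible, and we know of no earlier result in that case. We remove the restriction to $\R^n$, with the following outcome.
\begin{itemize}
\item[$(i)$] A left homotopy inverse exists for all $M$ when $k=1$. For $k\geq 2$ it exists unless $M$ is closed with finite fundamental group (Theorem \ref{T:retract}).
\item[$(ii)$] Injectivity on rational homotopy holds with no hypothesis on $M$ or $k$, and integral injectivity holds in a range of degrees (Theorem \ref{T:kernel}).
\item[$(iii)$] Integral injectivity fails for every $k\geq 2$, in the first degree beyond that range, and torsion of every prime order occurs in the kernel (Theorem \ref{T:examples}).
\end{itemize}

\subsection{Overview of results}

Projection to $M$ gives a map $\pr\colon\Lk_1(M)\to\Omega^kM$. Let $Z(M)$ be the basepoint component of its homotopy fiber. We think of it as the space of null-homotopic embedded disks. A subscript $0$ will denote a basepoint component.

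\begin{thm}\label{T:retract}
Suppose that $k=1$, or that the universal cover of $M$ is noncompact. Then $G$ has a left homotopy inverse, and
\begin{equation}\label{eq:product}
\Lk_m(M)_0\ \simeq\ \Br_m(M)_0\times\prod_{j=0}^{m-1}Z\bigl(M\setminus\{j\text{ points}\}\bigr).
\end{equation}
In particular, $G$ is injective on all homotopy groups and on homology with any coefficients.
\end{thm}

For noncompact $M$ this is a routine adaptation of \cite{GT}. The new cases are the closed manifolds.

To describe the kernel in general, let $\tau\colon S^{n-1}\to\Conf(m,M)$ be the \emph{full twist}. It sends a unit tangent vector at a fixed point of $M$ to $m$ equally spaced points on a short geodesic in that direction.

\begin{thm}\label{T:kernel}
Let $M$, $m$ and $k$ be arbitrary, and let $i\geq k$.
\begin{itemize}
\item[(a)] The kernel of $G_i$ is finite. Its elements have the form $\tau\circ\alpha$, where $\alpha\in\pi_i(S^{n-1})$ is stably trivial. Hence $G$ is injective on rational homotopy groups and on the rational homology of each path component.
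\item[(b)] The map $G_i$ is injective for $i\leq 2n-3$, except possibly when $i=2n-3$ and $n\geq 16$ is a power of $2$.
\end{itemize}
\end{thm}

Our last theorem shows that the condition $k=1$, the rational coefficients and the bound $2n-3$ are all needed.

\begin{thm}\label{T:examples}\
\begin{itemize}
\item[(a)] Let $M=\CP^r$ with $r\geq 3$ odd, so that $n=2r$. If $m\geq 2$ and $2\leq k\leq 2n-2$, then the kernel of $G_{2n-2}$ contains an element of order $2$.
\item[(b)] Let $M=S^3$ and $m\geq 3$, and let $p$ be an odd prime. Put $k=2p$ if $p\geq 5$, and $k=13$ if $p=3$. Then the kernel of $G_k$ contains an element of order $p$.
\end{itemize}
\end{thm}

Since $r$ can be arbitrarily large, we obtain a dichotomy.

\begin{cor}\label{C:dichotomy}
For fixed $k\geq 1$ and $m\geq 2$, the following are equivalent:
\begin{itemize}
\item[(1)] $G$ has a left homotopy inverse for every $M$;
\item[(2)] $G$ is injective on homotopy groups for every $M$;
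\item[(3)] $k=1$.\qed
\end{itemize}
\end{cor}

The three theorems are governed by one invariant, the Euler class of the normal bundle of a family of null-homotopic embedded disks. The kernel of graphing consists exactly of the full twists by these Euler classes (Proposition \ref{P:kernel}). To produce a nonzero one in $\CP^r$, we show that the generator of the first homotopy group of the space of long $2$-knots, composed with the Hopf element $\eta$, dies in $\CP^r\times I^2$. This is a variant of the light bulb trick, with the Hopf map $S^{2r+1}\to\CP^r$ in place of a dual sphere.

\subsection{Organization of the paper}
Section \ref{S:setup} sets up the fibrations we need and defines the Euler class. Sections \ref{S:retract} and \ref{S:kernel} contain the proofs of Theorems \ref{T:retract} and \ref{T:kernel}. Section \ref{S:examples} contains the proof of Theorem \ref{T:examples}, and it is the only one that uses embedding calculus or surgery. Appendix \ref{A:whitehead} treats two facts about Whitehead squares in Stiefel manifolds.

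\section{Braids, string links, and normal vector fields}\label{S:setup}

In Section \ref{S:fibrations} we fix conventions and restrict to one strand. In Section \ref{S:euler} we express the resulting connecting homomorphism by an Euler class.

\subsection{Restriction to the first strand}\label{S:fibrations}
Fix a configuration $(q_1,\dots,q_m)$. Any two differ by a diffeomorphism of $M$, so the choice does not matter. The \emph{trivial link} has strands $t\mapsto(q_j,t)$. A string link is a smooth embedding that takes interior points to interior points and agrees with the trivial link to infinite order along the boundary. Braids are smooth and satisfy the corresponding boundary condition. We use the $C^\infty$ topology and work with based maps, with weak equivalences inverted.

Stacking makes $\Br_m(M)$ and $\Lk_m(M)$ homotopy associative H-spaces. Put $M'=M\setminus\{q_1\}$. By isotopy extension, keeping only the first strand gives a map of fibration sequences
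\begin{equation}\label{eq:fibrations}
\begin{CD}
\Br_{m-1}(M') @>>> \Br_m(M) @>>> \Br_1(M)\\
@VVGV @VVGV @VVGV\\
\Lk_{m-1}(M') @>>> \Lk_m(M) @>>> \Lk_1(M).
\end{CD}
\end{equation}
All these maps respect stacking. Hence the connecting maps $\partial$ are homomorphisms, even when their target is a monoid of path components. Note that a homomorphism from a group to a monoid is injective if its kernel is trivial.

On the right of \eqref{eq:fibrations} we have $\pr\circ G=\mathrm{id}$. So this $G$ is injective on $\pi_0$, and
\begin{equation}\label{eq:one-strand}
\pi_\ell\Lk_1(M)=\pi_\ell Z(M)\oplus G_*\pi_\ell\Br_1(M),\qquad \pi_\ell Z(M)=\ker\pr_*\qquad(\ell\geq1).
\end{equation}

\subsection{Euler classes and parallel copies}\label{S:euler}
Let $V_j(M)\to M$ be the bundle of linearly independent $j$-tuples in $TM\oplus\R^k$. Its fiber is equivalent to the Stiefel manifold $V_{n+k,j}$. Differentiation gives a map $d\colon\Lk_1(M)\to\Omega^kV_k(M)$.

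Fix a complete metric on $M$ and a unit vector $v_0$ at $q_1$. Let $\Lk_1^+(M)$ be the space of pairs $(f,v)$, where $f\in\Lk_1(M)$ and $v$ is a vector field along $f$ that is nowhere tangent to $f$ and agrees with $v_0$ to infinite order along the boundary. There is a fibration sequence
\begin{equation}\label{eq:plus}
\Omega^kS^{n-1}\longrightarrow\Lk_1^+(M)\longrightarrow\Lk_1(M),
\end{equation}
pulled back along $d$ from $\Omega^kV_{k+1}(M)\to\Omega^kV_k(M)$. Its connecting homomorphism
\[
e\colon\pi_{\ell+1}\Lk_1(M)\longrightarrow\pi_{\ell+k}(S^{n-1})
\]
is the \emph{Euler class}.

For a small $\epsilon_0>0$, the full twist is $\tau(v)=(\exp((j-1)\epsilon_0v))_{j=1}^m$. We take $\tau(v_0)$ as the base configuration. Omitting the first point, which is constant, gives $\tau'\colon S^{n-1}\to\Conf(m-1,M')$.

\begin{lem}\label{L:cable}
There is a map from \eqref{eq:plus} to the bottom row of \eqref{eq:fibrations} which is homotopic to the identity on the base and to $G\circ\Omega^k\tau'$ on the fiber. In particular, $\partial y=G_*\tau'_*e(y)$ for $y\in\pi_{\ell+1}\Lk_1(M)$.
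\end{lem}

\begin{proof}
First rescale $I^k$ so that $(f,v)$ is standard outside $\frac12I^k$. This operation is homotopic to the identity. Then take the strands
\[
t\longmapsto\exp_{f(t)}\bigl((j-1)\,\epsilon(t)\,v(t)\bigr),\qquad j=1,\dots,m,
\]
in the product metric. Here $\epsilon$ is a small positive constant on $\frac34I^k$, and increases to $\epsilon_0$ near $\partial I^k$ by means of a fixed cutoff function. These strands form a string link for all sufficiently small constants, locally uniformly in $(f,v)$. A partition of unity therefore lets us choose the constant continuously. If $f$ is the trivial strand and $v$ takes values in the unit sphere of $T_{q_1}M$, then increasing $\epsilon$ linearly to $\epsilon_0$ deforms the last $m-1$ strands to $G(\tau'\circ v)$.
\end{proof}

\section{Retractions onto spaces of braids}\label{S:retract}

Section \ref{S:criterion} reduces Theorem \ref{T:retract} to a lifting problem for null-homotopic disks, which is solved in Section \ref{S:proof-retract}.

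\subsection{A splitting criterion}\label{S:criterion}
We compare fibrations by induction on the number of strands, as in \cite{Koy,GT}. The additional point is that we need a section only over $Z(M)$.

\begin{prop}\label{P:criterion}
Suppose that $Z(M)\to\Lk_1(M)$ lifts up to homotopy to a map $\sigma\colon Z(M)\to\Lk_m(M)$. Then $G$ has a left homotopy inverse and \eqref{eq:product} holds. Such a lift exists if $M$ is noncompact.
\end{prop}

\begin{proof}
If $M$ is noncompact, choose a properly embedded ray in $M$ that contains $q_2,\dots,q_m$ and misses $q_1$. Pushing $M$ off the ray gives a path of embeddings $M\to M$, fixed near $q_1$, from the identity to an embedding $h$ that misses the ray. Apply $h\times\mathrm{id}$ to a disk and add the other $m-1$ trivial strands. This is a homotopy section over all of $\Lk_1(M)$, which proves the last assertion.

Now suppose that $\sigma$ is given, and let $Y$ be the product of the spaces $Z$ in \eqref{eq:product}. We show by induction on $m$, for all $M$ at once, that $G$ is injective on $\pi_0$ and that there is a map $s\colon Y\to\Lk_m(M)$ for which
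\begin{equation}\label{eq:sum}
s_*+G_*\colon\pi_\ell Y\oplus\pi_\ell\Br_m(M)\longrightarrow\pi_\ell\Lk_m(M)
\end{equation}
is an isomorphism for $\ell\geq1$. For $m=1$ this is \eqref{eq:one-strand}.

For $m>1$, the manifold $M'$ is noncompact, so induction provides $s'\colon Y'\to\Lk_{m-1}(M')$. We have $Y=Z(M)\times Y'$, and we set $s(z,y')=\sigma(z)\cdot s'(y')$. Form the direct sum of the long exact sequences of the top row of \eqref{eq:fibrations} and of $Y'\to Y\to Z(M)$. Since $\partial$ vanishes on $\pi_*Z(M)$, this sum maps to the long exact sequence of the bottom row. On the terms for the base and the fiber, the map is bijective in positive degrees and injective in degree $0$. The five lemma gives \eqref{eq:sum}, and the same diagram chase shows that $G$ has trivial kernel on $\pi_0$. This completes the induction.

The map $Y\times\Br_m(M)\to\Lk_m(M)$, $(y,b)\mapsto s(y)\cdot G(b)$, is thus a weak equivalence on basepoint components and is injective on $\pi_0$. Right translation by a braid is a homotopy equivalence of both spaces. So the map is a weak equivalence onto a union of components. Define the left inverse on this union by projection to $\Br_m(M)$, and let it be constant elsewhere.
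\end{proof}

\subsection{Proof of Theorem \ref{T:retract} (retractions)}\label{S:proof-retract}

\begin{proof}
By Proposition \ref{P:criterion} and Lemma \ref{L:cable}, it suffices to lift $Z(M)\to\Lk_1(M)$ to $\Lk_1^+(M)$. We use the following observation twice. If $N$ is a connected noncompact manifold, then a small sphere around $x\in N$ is a homotopy retract of $N\setminus\{x\}$. A retraction is given by the Pontryagin--Thom collapse of a proper ray starting at $x$.

\textbf{The case $k=1$:} We show that $d\colon Z(M)\to\Omega V_1(M)$ is null-homotopic, which gives the lift. For $M=\R^n$ this is an observation of Goodwillie and Sinha; see \cite[Section 2]{Bud}.

Put $N=M\times\R$, and let $C$ be the spherical blow-up of $N\times N$ along the diagonal. Its boundary is the unit tangent bundle $SN\simeq V_1(M)$. Extend each $f\in\Lk_1(M)$ by the trivial strand outside $I$. Then $(s,t)\mapsto(f(s),f(t))$ defines a map from the triangle $-2\leq s\leq t\leq 2$ to $C$. On the side $s=t$ it is the path of unit tangent vectors of $f$.

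The path along the other two sides, $s=-2$ and $t=2$, is defined for any continuous $f\colon I\to M\times I$ with the standard endpoints. Projection identifies the space of such $f$ with $\Omega M$ up to homotopy. The triangle therefore shows that
\[
\Lk_1(M)\overset{d}{\longrightarrow}\Omega SN\longrightarrow\Omega C
\]
factors up to homotopy through $\pr$. So it is null-homotopic on $Z(M)$.

The inclusion $SN\to C$ is a map of bundles over the first factor $N$, and the vertical vector field is a section of both. After looping it becomes the product of the identity of $\Omega N$ with $\Omega S^n\to\Omega(N\setminus\{x\})$. This has a left homotopy inverse by the observation above. Hence $d$ itself is null-homotopic on $Z(M)$.

\textbf{The case $k\geq2$:} Here the universal cover $W$ of $M$ is noncompact. Since $\partial I^k$ is connected, lifting disks defines a map $\Lk_1(M)\to\Lk_1(W)$, and $\Lk_1^+(M)$ is the pullback of $\Lk_1^+(W)$. It thus suffices to find a homotopy section of $\Lk_1^+(W)\to\Lk_1(W)$ over the basepoint component.

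Each of the maps
\[
\Omega^kS^{n-1}\longrightarrow\Omega^k(W\setminus\{x\})\longrightarrow\Br_2(W)\overset{G}{\longrightarrow}\Lk_2(W)
\]
has a left homotopy inverse. For the first this is the observation above. For the second it holds because $\Conf(2,W)\to W$ has a section, and for the third it is Proposition \ref{P:criterion}. By Lemma \ref{L:cable}, the composite factors through the fiber inclusion $\Omega^kS^{n-1}\to\Lk_1^+(W)$, which therefore has a left homotopy inverse too. Together with the projection, this inverse gives a weak equivalence $\Lk_1^+(W)_0\to\Lk_1(W)_0\times(\Omega^kS^{n-1})_0$, and hence the required section.
\end{proof}

\section{The kernel of graphing}\label{S:kernel}

In this section $M$ is arbitrary and $i=\ell+k$ with $\ell\geq0$. We may assume $m\geq2$, since $\pr$ is a left inverse of $G$ when $m=1$. We identify the kernel in Section \ref{S:twists} and bound it in Section \ref{S:proof-kernel}.

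\subsection{Full twists and null-homotopic disks}\label{S:twists}
Set
\[
A_i=e\bigl(\pi_{\ell+1}Z(M)\bigr)\subset\pi_i(S^{n-1}).
\]
This group does not depend on $m$.

\begin{prop}\label{P:kernel}
The kernel of $G_i$ is $\tau_*A_i$.
\end{prop}

\begin{proof}
For $z\in\pi_{\ell+1}Z(M)$, Lemma \ref{L:cable} says that $G_*\tau_*e(z)$ is the image of $\partial z$ in $\pi_\ell\Lk_m(M)$. This image is trivial.

Conversely, let $b\in\ker G_i$. The image of $b$ in $\pi_\ell\Br_1(M)$ is trivial, since graphing is injective for one strand. So $b$ comes from some $b'\in\pi_\ell\Br_{m-1}(M')$, and $G_*b'=\partial y$ for some $y\in\pi_{\ell+1}\Lk_1(M)$. Write $y=z+G_*c$ as in \eqref{eq:one-strand}. Then
\[
G_*b'=\partial z\cdot\partial G_*c=G_*\bigl(\tau'_*e(z)\cdot\partial c\bigr).
\]
Graphing is injective for the noncompact manifold $M'$. Hence $b'=\tau'_*e(z)\cdot\partial c$, and so $b=\tau_*e(z)$.
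\end{proof}

\begin{lem}\label{L:constraints}
Every element of $A_i$ is stably trivial and maps to zero in $\pi_i(SO/SO(n-1))$.
\end{lem}

\begin{proof}
Let $z\in\pi_{\ell+1}Z(M)$. The class $d_*z\in\pi_{i+1}V_k(M)$ projects to zero in $\pi_{i+1}M$, so it comes from the fiber $V_{n+k,k}$. Thus $e(z)$ is a boundary for the fibration $S^{n-1}\to V_{n+k,k+1}\to V_{n+k,k}$. It therefore dies in $V_{n+k,k+1}=SO(n+k)/SO(n-1)$.

For stable triviality, we use the classical interpretation of the Euler class as a self-intersection. Let $D=I^{i+1}$. The graph of the family $z$ is an embedding $F\colon D\to M\times D$, which we may take to be standard near $\partial D$. Trivialize its normal bundle $\nu$ over $D$. Then $v_0$ gives a map $\partial D\to S^{n-1}$ whose stable class is that of $\pm e(z)$. Extend $v_0$ to a section of $\nu$ transverse to zero. Its zero set $P$ is a framed manifold that represents the same stable class, up to sign.

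Push $F$ along a small multiple of this section. We obtain $F'\colon D\to M\times D$, given near $\partial D$ by $t\mapsto(q',t)$ for some $q'\neq q_1$. The maps $F$ and $F'$ are transverse, and
\[
P'=\{(a,b)\in D\times D\mid F(a)=F'(b)\}
\]
is the diagonal copy of $P$. The normal bundle of $P'$ is the pullback of $F^*T(M\times D)$ under the first projection. Since $D$ is contractible, this frames $P'$, uniquely up to homotopy and an overall sign. The splitting $F^*T(M\times D)=\nu\oplus TD$ shows that this framing is a stabilization of the framing of $P$.

The framed bordism class of $P'$ is invariant under homotopies of $F$ and $F'$ that are fixed near $\partial D$ and preserve interiors, because the same construction over $D\times[0,1]$ gives a framed bordism. Since $\pr_*z=0$, such homotopies take $F$ and $F'$ to $t\mapsto(q_1,t)$ and $t\mapsto(q',t)$. These are disjoint, so the class is zero.
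\end{proof}

\subsection{Proof of Theorem \ref{T:kernel} (finiteness of the kernel)}\label{S:proof-kernel}

\begin{proof}
By Lemma \ref{L:constraints} and the Freudenthal theorem, $A_i=0$ for $i\leq2n-4$. In degree $2n-3$, the stably trivial classes are the multiples of the Whitehead square $[\iota_{n-1},\iota_{n-1}]$. This square is zero if $n$ is $4$ or $8$. If $n$ is not a power of $2$, then the group it generates injects into $\pi_{2n-3}(SO/SO(n-1))$ by Lemma \ref{L:square}. In both cases $A_{2n-3}=0$. Part (b) now follows from Proposition \ref{P:kernel}.

By Serre's theorem, $\pi_i(S^{n-1})$ is finite unless $i=n-1$, or $n$ is odd and $i=2n-3$. We have just seen that $A_i=0$ in these two cases. So $A_i$ is always finite, which gives the assertions about homotopy groups in part (a).

The rational homology of a connected homotopy associative H-space is the universal enveloping algebra of its rational homotopy Lie algebra \cite{MM}, and passing to enveloping algebras preserves injections. This gives injectivity on $H_*(\Br_m(M)_0;\Q)$. The other components are translates of this one.
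\end{proof}

\section{Braids that are trivial as string links}\label{S:examples}

Sections \ref{S:tower} to \ref{S:proof-CP} prove part (a) of Theorem \ref{T:examples}. Section \ref{S:proof-S3} proves part (b) and is independent of them.

Until Section \ref{S:proof-S3}, let $M=\CP^r$ with $r\geq3$ odd, and let $n=2r$. The normal bundle of a line in $M$ has real rank at least $4$ and even first Chern class $r-1$, so it is trivial as a real bundle. A tubular neighborhood of the line is thus $U\cong S^2\times\R^{n-2}$. Choose based, orientation-preserving open embeddings
\[
\R^n\overset{\phi}{\longrightarrow}U\overset{\psi}{\longrightarrow}\R^n .
\]
Their composite is isotopic to the identity. We regard $\R^n$ as a subset of $M$ by means of $\phi$.

\subsection{The first three stages of the Taylor tower}\label{S:tower}
Let $Y$ be one of $\R^n$, $U$ and $M$, and let $k\in\{1,2\}$. We write $\Lk_1^k(Y)$ to display the dimension of the disk. The first stage $T_1\Lk_1^k(Y)$ of the Goodwillie--Weiss tower is the space of immersions, which is equivalent to $\Omega^kV_k(Y)$. Let $E_k(Y)$ be the homotopy fiber of $\Lk_1^k(Y)\to T_1\Lk^k_1(Y)$, and put
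\[
K^k_j(Y)=\ker\bigl(\pi_jE_k(Y)\longrightarrow\pi_jT_2E_k(Y)\bigr).
\]
These constructions are natural for based open embeddings of $Y$.

The configuration spaces of $Y\times\R^k$ are simply connected, so we suppress their basepoints. Let $t_{ab}\in\pi_{n+k-1}$ be the class in which point $b$ traces a small sphere around point $a$. Brackets denote Whitehead products, and $x\eta$ is the composite of $x$ with a suspension of the Hopf map $S^3\to S^2$.

Let $\Phi_k(Y)$ be the total homotopy fiber of the cube $S\mapsto\Conf(S,Y\times\R^k)$, $S\subset\{1,2,3\}$. Forgetting point $3$ is a fibration with a section, and its fiber is $Y\vee S^{n+k-1}\vee S^{n+k-1}$ up to homotopy. So $\pi_*\Phi_k(Y)$ is the subgroup of $\pi_*\Conf(3,Y\times\R^k)$ formed by those classes in this wedge which vanish when either sphere is collapsed. By Hilton's theorem, the first nonzero homotopy group of $\Phi_k(\R^n)$ or $\Phi_k(U)$ is infinite cyclic, generated by
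\[
\theta_k=[t_{13},t_{23}]\in\pi_{2n+2k-3}.
\]

We use four known results.

\begin{itemize}
\item[(T1)] The map $E_k\to T_3E_k$ is $(3n-5-k)$-connected \cite{GW,GK}. The homotopy fiber $\Gamma_k(Y)$ of $T_3E_k(Y)\to T_2E_k(Y)$ is the space of compactly supported sections of a fibration over $\Conf(3,\R^k)/\Sigma_3$. The fiber over a configuration is $\Phi_k(Y)$, based at that configuration \cite[Sections 9 and 10]{Wei}. For $j\leq2n-2-k$ we thus have natural surjections $\pi_j\Gamma_k(Y)\to K^k_j(Y)$, compatible with composition with $\eta$.

\item[(T2)] The tower of $\Lk^1_1(Y)$ is the tower of partial totalizations of Sinha's cosimplicial space $C^\bullet$ \cite{Sin}. Here $C^s$ is equivalent to the space of configurations of $s$ points in $Y\times\R$, each with a tangent direction. The outer cofaces add a first point at the bottom or a last point at the top, and the others double a point in its direction. Write $N\pi_*C^s$ for the classes that vanish when any one point is forgotten. The fibration $T_3E_1\to T_2E_1$ then gives, for $j\leq2n-3$, a natural exact sequence
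\[
N\pi_{j+3}C^2\xrightarrow{\ \delta^0-\delta^1+\delta^2-\delta^3\ }N\pi_{j+3}C^3\overset{\lambda}{\longrightarrow}K^1_j(Y)\longrightarrow0 .
\]
We view configurations as points of $C^s$ by giving every point the upward direction. This identifies $N\pi_*C^3$ with $\pi_*\Phi_1(Y)$, and $\lambda$ commutes with composition with $\eta$.

\item[(T3)] There is a homotopy fiber sequence
\[
T_2\Lk^k_1(\R^n)\longrightarrow\Omega^kV_{n+k,k}\longrightarrow\Omega^k\Map^{\Z/2}(S^{k-1},S^{n+k-1}),
\]
where the actions are antipodal and the second map restricts a linear isometry to unit spheres. This is Haefliger's model of the second stage \cite{GKW}, and also the case of two points of the description in \cite{BW}. In particular, $T_2\Lk^1_1(\R^n)$ is contractible.

\item[(T4)] Taking the graph of a loop of arcs defines a map $\gr\colon\Omega\Lk^1_1(Y)\to\Lk^2_1(Y)$. Budney \cite[Section 3]{Bud} proved that $\gr\colon\pi_{2n-4}\Lk^1_1(\R^n)\to\pi_{2n-5}\Lk^2_1(\R^n)$ is onto, and that its target is $\Z/2$ for even $n\geq4$.
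\end{itemize}

Graphing is also defined for immersions, so it gives a natural map $\gr\colon\Omega E_1(Y)\to E_2(Y)$.

\begin{lem}\label{L:graph}
We have $\gr K^1_{j+1}(Y)\subset K^2_j(Y)$. The class $g=\gr\lambda(\theta_1)\in K^2_{2n-5}(\R^n)$ is nonzero.
\end{lem}

\begin{proof}
Choose disjoint closed intervals $J_0,J_1,J_2$ in the interior of $I$. For $S\subset\{0,1,2\}$, put
\[
O_S=I\setminus\bigcup_{a\in S}J_a,\qquad O'_S=I^2\setminus\bigcup_{a\in S}J_a\times[-\tfrac12,\tfrac12].
\]
Write $E(O)$ for embeddings modulo immersions of one of these open sets. If $S\neq\varnothing$, then $O_S$ is a collar together with at most two intervals, so $E(O_S)\simeq T_2E(O_S)$. Since $T_2E$ is polynomial of degree at most $2$,
\[
T_2E_1(Y)\simeq\operatorname*{holim}_{S\neq\varnothing}E(O_S),\qquad T_2E_2(Y)\simeq\operatorname*{holim}_{S\neq\varnothing}T_2E(O'_S).
\]
If we use loops that are constant outside $[-\frac13,\frac13]$, then graphing defines a map of cubes $\Omega E(O_S)\to E(O'_S)$. So $\gr$ covers a map $\Omega T_2E_1(Y)\to T_2E_2(Y)$, which proves the inclusion.

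By (T3), the group $K^1_{2n-4}(\R^n)$ maps onto $\pi_{2n-4}\Lk^1_1(\R^n)$. By (T2), it is generated by $\lambda(\theta_1)$. So $g$ has nonzero image in $\pi_{2n-5}\Lk^2_1(\R^n)$, by (T4).
\end{proof}

\subsection{A local class that dies in projective space}\label{S:dies}

A subscript $(2)$ denotes localization at $2$.

\begin{lem}\label{L:layer}
The group $K^2_{2n-4}(\R^n)_{(2)}$ is generated by $g\eta$, and $K^2_{2n-4}(U)_{(2)}$ is generated by $\phi_*(g\eta)$. Consequently $\psi_*$ is injective on $K^2_{2n-4}(U)_{(2)}$.
\end{lem}

\begin{proof}
Let $Y$ be $\R^n$ or $U$, and abbreviate $\Phi=\Phi_2(Y)$, $\Gamma=\Gamma_2(Y)$ and $\theta=\theta_2$. The space $\Conf(3,\R^2)/\Sigma_3$ is an oriented aspherical $6$-manifold whose fundamental group is the braid group $B_3$. By Poincar\'e duality, the spectral sequence for the homotopy groups of a space of compactly supported sections reads
\[
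H_s(B_3;\pi_t\Phi)\ \Longrightarrow\ \pi_{t+s-6}\Gamma .
\]
The group $B_3$ acts through $\Sigma_3$ by permuting the points. The edge homomorphism from $s=0$ is induced by the inclusion $\Omega^6\Phi\to\Gamma$ of the sections supported in a ball.

The classes $t_{ab}$ have odd degree $n+1$, so exchanging points $1$ and $2$ sends $\theta$ to $-\theta$. Thus $\pi_{2n+1}\Phi$ is the sign representation. The presentation $B_3=\langle a,b\mid aba=bab\rangle$ gives the chain complex
\[
\Z\xrightarrow{(3,-3)}\Z^2\xrightarrow{(-2,-2)}\Z
\]
for these coefficients, so $H_0=\Z/2$ and $H_1=\Z/3$. Hence $\pi_{2n-5}\Gamma=\Z/2$, generated by $\theta$. By (T1) and Lemma \ref{L:graph}, the image of $\theta$ in $K^2_{2n-5}(\R^n)$ is $g$. We also see that $(\pi_{2n-4}\Gamma)_{(2)}$ is a quotient of $H_0(B_3;\pi_{2n+2}\Phi)_{(2)}$. It therefore suffices to show that $\theta\eta$ generates this last group.

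For $Y=\R^n$, the class $\theta\eta$ generates $\pi_{2n+2}\Phi$ by Hilton's theorem. For $Y=U$, let $u_a\in\pi_2$ be the class in which point $a$ traces the sphere $S^2$. By Hilton's theorem and the Jacobi identity, $\pi_{2n+2}\Phi$ is generated by
\[
\theta\eta,\qquad[[u_3,t_{13}],t_{23}],\qquad[t_{13},[u_3,t_{23}]].
\]
Since $U\times\R^2$ is parallelizable, a small cluster of points can be carried around a copy of $S^2$ that avoids the remaining points. This gives
\[
[u_1,t_{23}]=[u_2,t_{13}]=0,\qquad[u_1+u_3,t_{13}]=[u_2+u_3,t_{23}]=0,\qquad[u_1+u_2+u_3,\theta]=0 .
\]
By the first four of these relations and the Jacobi identity, the last two generators are $\pm[u_1,\theta]$ and $\pm[u_2,\theta]$. A $3$-cycle fixes $\theta$ and permutes the $u_a$. So the three classes $[u_a,\theta]$ become equal in $H_0$, and their sum is zero. They vanish after localization at $2$.

The final assertion follows because $\phi_*$ is onto the localized group and $\psi_*\phi_*=\mathrm{id}$.
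\end{proof}

\begin{lem}\label{L:dies}
The class $g\eta$ maps to zero in $\pi_{2n-4}E_2(M)_{(2)}$.
\end{lem}

\begin{proof}
We first compute a differential in (T2), working with configurations in $M\times\R$. Placing point $a$ at height $a$ gives a map $M^s\to\Conf(s,M\times\R)$. Let $z\in\pi_{n+1}M$ be the Hopf map, and let $z_a$ be the image of $z$ from the $a$-th factor. Consider
\[
\beta=[t_{12},z_2]\in N\pi_{2n}C^2 .
\]
Its cofaces are
\[
\delta^0\beta=[t_{23},z_3],\quad\delta^1\beta=[t_{13}+t_{23},z_3],\quad\delta^2\beta=[t_{12}+t_{13},z_2+z_3],\quad\delta^3\beta=[t_{12},z_2].
\]
Their alternating sum is $[t_{12},z_3]+[t_{13},z_2]$. The first term vanishes, because the two motions can be performed independently at different heights. Let $z_2'$ be the class in which point $2$ traces $z$ at height $4$, above the other two points. Then $[t_{13},z'_2]=0$ for the same reason. Thus
\begin{equation}\label{eq:differential}
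(\delta^0-\delta^1+\delta^2-\delta^3)\beta=[t_{13},z_2-z'_2].
\end{equation}

Fix points $1$ and $3$ at positions $x_1$ and $x_3$, of heights $1$ and $3$. Both $z_2$ and $z_2'$ come from letting point $2$ move in
\[
X=\bigl(M\times(1,\infty)\bigr)\setminus\{x_3\}\simeq M\vee S^n .
\]
Their difference lies in the kernel of $\pi_{n+1}X\to\pi_{n+1}M$. This kernel is generated by $t_{23}\eta$ and $[u_2,t_{23}]$, where $u_2$ again denotes point $2$ tracing the line $S^2\subset U$. So
\[
z_2-z'_2=a\,t_{23}\eta+c\,[u_2,t_{23}],\qquad a\in\Z/2,\quad c\in\Z .
\]
To find $a$, use the collapse $X\to S^n$ of the vertical ray going down from $x_3$. It has degree $\pm1$ on $t_{23}$, it kills $u_2$, and it is constant at height $4$. At height $2$ it collapses $M$ onto its top cell. Hence $a\eta$ is the composite $S^{2r+1}\to\CP^r\to S^{2r}$. The mapping cone of this composite is $\CP^{r+1}/\CP^{r-1}$, on which $Sq^2$ is nonzero because $r$ is odd. So $a=1$.

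Since $[t_{13},t_{23}\eta]=\theta_1\eta$, the class \eqref{eq:differential} is the image of
\[
\xi=\theta_1\eta+c\,[t_{13},[u_2,t_{23}]]\in\pi_{2n}\Phi_1(U).
\]
By (T2), $\lambda(\xi)$ maps to zero in $\pi_{2n-3}E_1(M)$. So the class $\kappa=\gr\lambda(\xi)$, which lies in $K^2_{2n-4}(U)$ by Lemma \ref{L:graph}, maps to zero in $\pi_{2n-4}E_2(M)$. On the other hand, $\psi$ kills $u_2$, so
\[
\psi_*\kappa=\gr\lambda(\theta_1\eta)=g\eta=\psi_*\phi_*(g\eta).
\]
Lemma \ref{L:layer} now gives $\kappa=\phi_*(g\eta)$ after localization at $2$.
\end{proof}

\subsection{Proof of Theorem \ref{T:examples}, part (a) (projective spaces)}\label{S:proof-CP}

\begin{proof}
For $k>2$, the map $G$ factors through the $(k-2)$-fold looping of the graphing map for $2$-dimensional braids. So we may assume $k=2$.

Include $S^n$ in $V_{n+2,2}$ as the frames whose second vector is standard. Let $\omega\in\pi_{2n-1}V_{n+2,2}$ be the image of $[\iota_n,\iota_n]$. The composite $S^n\to\Map^{\Z/2}(S^1,S^{n+1})$ lands in the subspace of maps with a prescribed value at one point. That subspace is equivalent to $\Omega S^{n+1}$, in which all Whitehead products vanish. By (T3), $\omega$ lifts to $\pi_{2n-3}T_2\Lk^2_1(\R^n)$. In other words, its boundary in $\pi_{2n-4}E_2(\R^n)$ lies in $K^2_{2n-4}(\R^n)$.

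By Lemmas \ref{L:layer} and \ref{L:dies}, this boundary maps to zero in $\pi_{2n-4}E_2(M)_{(2)}$. So there are an odd integer $c$ and a class $y\in\pi_{2n-3}\Lk^2_1(M)$ with
\[
d_*y=c\,\omega\in\pi_{2n-1}V_2(M).
\]
Since $\omega$ comes from a fiber of $V_2(M)\to M$, we have $\pr_*y=0$. Thus $e(y)\in A_{2n-2}$.

The restriction of $V_{n+2,3}\to V_{n+2,2}$ to $S^n$ is the unit tangent bundle $V_{n+1,2}\to S^n$. So $e(y)$ is the obstruction to lifting $c\,[\iota_n,\iota_n]$ to $V_{n+1,2}$. By Lemma \ref{L:KR}, no odd multiple of $e(y)$ vanishes. As $\pi_{2n-2}(S^{n-1})$ is finite, $A_{2n-2}$ contains an element of order $2$.

By Proposition \ref{P:kernel}, it remains to see that $\tau_*$ is injective on $\pi_{2n-2}(S^{n-1})$. After forgetting points we may take $m=2$. Then $\tau$ is the composite
\[
S^{2r-1}\longrightarrow M'\simeq\CP^{r-1}\longrightarrow\Conf(2,M).
\]
The first map is the Hopf fibration, which is injective on homotopy groups. The second is the fiber inclusion of $\Conf(2,M)\to M$. Since $r+1$ is even, multiplication by the quaternion $j$ on ${\mathbb C}^{r+1}$ induces a self-map of $M$ without fixed points. This gives a section, so the second map is also injective on homotopy groups.
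\end{proof}

\subsection{Proof of Theorem \ref{T:examples}, part (b) (odd torsion)}\label{S:proof-S3}

We use families of rotations of $S^3$ that are trivial as families of homotopy equivalences but are detected by configurations of three points. Idrissi \cite[Section 4.2]{Idr} gives a related example: a fiber homotopy trivial $S^3$-bundle whose bundle of three-point configurations is not fiber homotopy trivial.

\begin{proof}
Let $SO(3)$ act on $S^3$ with fixed points $q_1$ and $q_2$. We take the homotopy groups of spheres from \cite{Toda}. For the given $k$, there is an element $\alpha'\in\pi_k(S^3)$ of order $p$. Put $\alpha=\rho\circ\alpha'\in\pi_kSO(3)$, where $\rho$ is the double cover, and let $b$ be the braid $t\mapsto\alpha(t)(q_1,\dots,q_m)$. Under the equivalence
\[
\Conf(3,S^3)\cong S^3\times\Conf(2,\R^3)\simeq S^3\times S^2,
\]
the orbit map of $(q_1,q_2,q_3)$ becomes the standard map $SO(3)\to S^2$. So $b$ has order $p$. The link $G(b)$ is the image of the trivial link under the diffeomorphism $h_\alpha(x,t)=(\alpha(t)x,t)$ of $S^3\times I^k$. We show that $h_\alpha$ is isotopic to the identity relative to the boundary.

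First, the image $J(\alpha)\in\pi_{k+3}(S^3)$ of $\alpha$ in the based self-equivalences of $S^3$ is zero. For $p\geq5$ the target has no $p$-torsion, since $2p<k+3<4p-3$. For $p=3$ we have $J(\alpha)=\pm J(\rho)\circ\Sigma^3\alpha'$. The $3$-primary part of $\pi_{16}(S^6)$ is $\Z/9$, so $\Sigma^3\alpha'$ is divisible by $3$ in it. The $3$-primary part of $\pi_{16}(S^3)$ is $\Z/3$, so $J(\alpha)=0$.

The pseudoisotopy class of $h_\alpha$ is therefore an element of order dividing $p$ in the kernel of $\pi_k\widetilde{\mathrm{Diff}}(S^3)\to\pi_k\mathrm{hAut}(S^3)$, the map from block diffeomorphisms to self-equivalences. This kernel is a quotient of the smooth structure group $\mathcal S$ of $S^3\times I^{k+1}$ relative to the boundary. Surgery theory \cite[Chapters 10 and 17A]{Wall} gives an exact sequence of groups
\[
L_{k+5}(\Z)\longrightarrow\mathcal S\longrightarrow\pi_{k+1}(\mathrm{G/O})\oplus\pi_{k+4}(\mathrm{G/O}).
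\]
None of $k+1$, $k+4$ and $k+5$ is divisible by $4$. So the left group has order at most $2$, and the right group is finite, with the same $p$-torsion as the cokernel of the stable $J$-homomorphism in degrees $k+1$ and $k+4$. That cokernel has no $p$-torsion below degree $2p^2-2p-2$, and its $3$-torsion below degree $20$ lies in degrees $10$ and $13$ \cite[Chapter 1]{Rav}. Hence $\mathcal S$ is finite of order prime to $p$.

It follows that $h_\alpha$ is pseudoisotopic to the identity. Since $S^3\times I^k$ is simply connected of dimension at least $5$, Cerf's theorem \cite{Cerf} gives an isotopy.
\end{proof}

\subsection{Examples and remaining cases}

\begin{example}
Take $r=3$. Then $\pi_{10}(S^5)=\Z/2$, and the full twist by its generator is a nontrivial $10$-dimensional braid on two strands in $\CP^3\times I^{10}$ that is isotopic to the trivial string link. Viewed as an $8$-parameter family of $2$-dimensional braids, it is already null-homotopic through string links. Viewed as a $9$-parameter family of $1$-dimensional braids, it is not, by Theorem \ref{T:retract}.

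For $k=10$ the map $G$ thus identifies two path components, so it is not injective on $H_0(-;\Q)$. This is why the homological statement in Theorem \ref{T:kernel} concerns one component at a time.
\end{example}

We have not decided whether $G_{2n-3}$ is always injective when $n\geq16$ is a power of $2$. Our proof shows that its kernel has order at most $2$. For a given closed manifold with finite fundamental group, Proposition \ref{P:kernel} reduces the determination of the kernel to that of the groups $A_i$, which we have not computed in general.

\appendix

\section{Whitehead squares and Stiefel manifolds}\label{A:whitehead}

The first fact is due to Koschorke and Randall.

\begin{lem}\label{L:KR}
Let $n\equiv2\pmod4$ and $n\geq6$. No odd multiple of $[\iota_n,\iota_n]$ lifts to $V_{n+1,2}$.
\end{lem}

\begin{proof}
Suppose that $f\colon S^{2n-1}\to S^n$ lifts. The lift is a nowhere zero vector field along $f$, so the composite $S^{2n-1}\to\mathbb{RP}^n$ can be deformed to have no coincidences with itself. For these $n$, this forces the Hopf invariant of $f$ to be divisible by $4$; see \cite{KR} and \cite[Theorem 1.29]{Kos}. The Whitehead square has Hopf invariant $\pm2$.
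\end{proof}

The second concerns the bottom sphere $S^{n-1}=SO(n)/SO(n-1)$ of $X=SO/SO(n-1)$. Whitehead squares of such spheres have been studied before, for instance by \=Oshima \cite{Osh}. We include a proof of the statement we need.

\begin{lem}\label{L:square}
If $n\geq3$ is not a power of $2$, then the subgroup of $\pi_{2n-3}(S^{n-1})$ generated by $[\iota_{n-1},\iota_{n-1}]$ injects into $\pi_{2n-3}X$.
\end{lem}

\begin{proof}
Suppose that $n$ is odd. The canonical $(n-1)$-plane bundle on $X$ is stably trivial and restricts to $TS^{n-1}$. Its rational Euler class is thus nonzero on $S^{n-1}$, while its square is a Pontryagin class and vanishes. So the inclusion of $S^{n-1}$ cannot extend over the mapping cone of a map with nonzero Hopf invariant. This covers all nonzero multiples of the Whitehead square.

Suppose that $n=2^ab$ with $a\geq1$ and $b\geq3$ odd. The Whitehead square has order at most $2$. Assume that it dies in $X$. The subcomplex $P=\mathbb{RP}^\infty/\mathbb{RP}^{n-2}$ of $X$ contains the $(2n-2)$-skeleton. So there is a map $\mu\colon S^{n-1}\times S^{n-1}\to P$ that restricts to the bottom cell on each factor. Let $C$ be the mapping cone of its Hopf construction $S^{2n-1}\to\Sigma P$.

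We use cohomology with coefficients in $\Z/2$. The group $H^{2n-2}(P)$ is spanned by the square of the bottom class, so $\mu^*$ vanishes on it. Hence the new cell gives a nonzero class $\zeta\in H^{2n}(C)$, and $H^s(C)\cong H^s(\Sigma P)$ for $s<2n$. The usual cup product calculation for a Hopf construction of bidegree $(1,1)$ gives
\[
Sq^nw=w^2=\zeta\neq0
\]
for the generator $w$ of $H^n(C)$.

We obtain a contradiction by proving the following for $0\leq j\leq a$, by induction on $j$: if $N$ is an odd multiple of $2^j$, then $Sq^N\colon H^{2n-N}(C)\to H^{2n}(C)$ is zero. Let $s$ be a positive multiple of $2^j$. The terms $Sq^{s+2^j-c}Sq^c$ with $0<c\leq2^{j-1}$ in the Adem relation for $Sq^{2^j}Sq^s$ vanish by induction. So, as maps into $H^{2n}(C)$,
\begin{equation}\label{eq:adem}
Sq^{2^j}Sq^s=\binom{s-1}{2^j}Sq^{s+2^j}.
\end{equation}
For $s=2^j$ the coefficient is zero. Moreover, the integer $2n-1-2^{j+1}$ is at least $n-1$ and is congruent to $-1$ modulo $2^{j+1}$. The Steenrod operations on $P$ therefore give
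\[
H^{2n-2^j}(C)=Sq^{2^j}H^{2n-2^{j+1}}(C).
\]
This proves the claim for $N=2^j$. For larger $N$, put $s=N-2^j$. Then the coefficient in \eqref{eq:adem} is odd, so $Sq^N=Sq^{2^j}Sq^s=0$. Taking $j=a$ and $N=n$ gives the contradiction.
\end{proof}

\end{document}
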